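\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Proposition}[Definition]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\title{\bf Canonical pencils with base points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct minimal complex surfaces of general type with $p_g=3$ and with $p_g=4$ whose canonical system is composed with a pencil having a base point. To our knowledge, such pencils were known only for $p_g=2$. For both values of $p_g$ we reach the smallest possible genus of the pencil.\\

\noindent\textbf{Mathematics Subject Classification (2020):} 14J29.
\end{abstract}

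\section{Introduction}

Let $X$ be a minimal complex surface of general type with $p_g(X)\ge 2$. When the canonical image of $X$ is a curve, the system $|K_X|$ is composed with a pencil, called the canonical pencil. We write $F$ for its general member and $g$ for the geometric genus of $F$. A. Beauville \cite{Beauville} proved that if $\chi(\OO_X)\ge 21$, then the canonical pencil has no base points and $2\le g\le 5$. G. Xiao \cite{Xiao85} showed that either the pencil is rational and $q(X)\le 2$, or it is elliptic and $q(X)=1$. Many canonical pencils without base points are known. There are unbounded families with $g=2$ and $g=3$ (see \cite{Beauville}, \cite{XiaoLNM}, \cite{Pignatelli}), and X. L\"u \cite{Lu} found such families with $g=4$.\\

Much less is known about base points. If $p_g(X)=2$, the canonical system is itself a pencil, and base points already occur for $K_X^2=1$ (see \cite[VII.7]{BHPV}). If $p_g(X)\ge 3$, a base point means that
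\[
|K_X|=|aF|+Z,\qquad a=p_g(X)-1\ge 2,\qquad F^2>0,
\]
where $Z$ is the fixed part. So the moving part of $|K_X|$ is nef and big, although it maps $X$ onto a curve. Whether this can happen is an old question, which as far as we know goes back to G. Xiao (cf. \cite{XiaoList}). We are not aware of any example in the literature. The closest work we know is on pencils with $F^2=1$ and $K_XF=3$ on surfaces with $p_g\ge 4$, and it points the other way. By a result of C. Ciliberto, P. Francia and M. Mendes Lopes \cite[Proposition 1.7]{CFM}, such a pencil can be canonical only if $|K_X|=|3F|$. M. Mendes Lopes and R. Pardini \cite[Section 3]{MP} showed that it is never canonical if $F$ is not hyperelliptic.\\

In this paper we answer the question: base points do occur for $p_g\ge 3$. We prove the following theorems.

\begin{Theorem}\label{thm4}
There are minimal surfaces of general type $X$ with $|K_X|=|3F|+Z$, where $Z$ is the fixed part and $|F|$ is a pencil with a base point, having the invariants below.
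\[
\begin{array}{|c|c|c|c|c|}
\hline
K_X^2 & p_g(X) & q(X) & g & F^2\\ \hline
19 & 4 & 1 & 4 & 1\\ \hline
20 & 4 & 0 & 4 & 1\\ \hline
\end{array}
\]
\end{Theorem}

\begin{Theorem}\label{thm3}
There are minimal surfaces of general type $X$ with $|K_X|=|2F|+Z$, where $Z$ is the fixed part and $|F|$ is a pencil with a base point, having the invariants below.
\[
\begin{array}{|c|c|c|c|c|}
\hline
K_X^2 & p_g(X) & q(X) & g & F^2\\ \hline
7 & 3 & 0 & 3 & 1\\ \hline
11 & 3 & 0 & 4 & 1\\ \hline
\end{array}
\]
\end{Theorem}

The next statement, which uses only standard methods, shows how far these examples are from being extremal.

\begin{Theorem}\label{bounds}
Let $X$ be a minimal surface of general type with $p_g(X)\ge 3$ which has a canonical pencil with base points. Then $p_g(X)\le 10$ and $g\ge 3$. If $p_g(X)\ge 4$, then $g\ge 4$.
\end{Theorem}

Thus the smallest possible genus is exactly $3$ for $p_g=3$ and exactly $4$ for $p_g=4$. We do not know whether base points occur for $5\le p_g\le 10$.\\

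The constructions go as follows. We start from a weighted complete intersection $X_0$ with two coordinates $t_0,t_1$ of weight $1$, such that $t_0=t_1=0$ defines a monomial curve in the affine cone. In other words, the cone is a graded deformation of a monomial curve, of the kind studied by H. Pinkham \cite{Pinkham}. The pencil spanned by $t_0,t_1$ then has exactly one base point. If $X_0$ is smooth, its canonical image is a surface, because some canonical forms involve the other coordinates. We remove these forms by the classical device of imposing elliptic singularities. The point is to put the singularities in special position, so that all the unwanted forms disappear while the multiples of one form $s$ by the polynomials of degree $a$ in $t_0,t_1$ survive. For the minimal resolution $X$ of $X_0$ we get a commutative diagram
\[
\xymatrix{X \ar[rr]^{\pi} \ar@{.>}[d]_{\varphi_{|K_X|}} && X_0 \ar@{.>}[d]^{(t_0:t_1)}\\
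\PP^{a} && \PP^1 \ar[ll]_{|\OO_{\PP^1}(a)|}}
\]
In three of the examples, the singularities of $X_0$ lie at the cusps of a single member of the pencil. In the last one, $X_0$ is a $\ZZ_5$-cover of a cone, and only one character of $\ZZ_5$ occurs in $H^0(X,K_X)$.\\

{\bf Notation and conventions:} We work over $\CC$ and write $\equiv$ for linear equivalence. A base point of the canonical pencil is a base point of the moving part of $|K_X|$; it may lie on $Z$. In a local expansion with respect to given weights, dots stand for terms of higher weight.

\section{Elliptic singularities and weighted complete intersections}

This section collects the facts that we use to compute canonical systems.

\subsection{Elliptic singularities}

\begin{Definition}\label{types}
Let $(S,P)$ be the singularity $h=0$ in $(\CC^3,0)$, with coordinates $t,v,u$.
\begin{enumerate}
\item Let $n\in\{1,2\}$. We say that $P$ is of type $(2,3,6n)$ if, when $t,v,u$ have weights $1,2n,3n$,
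\[
h=\alpha u^2+\beta ut^{3n}+\gamma v^3+\delta t^{6n}+\cdots,\qquad \alpha\gamma(\beta^2-4\alpha\delta)\neq 0 .
\]
\item We say that $P$ is of type $(2,4,5)$ if $h=v^5-e(u^2-e't^4)$ for some units $e,e'$. In this case we put $n=1$.
\end{enumerate}
In both cases we set $I_P=(t^n,v,u)\subset\OO_{S,P}$. This ideal has colength $n$.
\end{Definition}

\begin{Proposition}\label{local}
Let $\pi:\tilde S\to S$ be the minimal resolution of a singularity as in Definition \ref{types}, and write $K_{\tilde S}=\pi^*K_S-Y_P$ with $Y_P$ exceptional. Then $\pi_*\omega_{\tilde S}=I_P\,\omega_S$. Moreover, $Y_P^2=-n$ for type $(2,3,6n)$, and $Y_P^2=-2$ for type $(2,4,5)$.
\end{Proposition}

\begin{proof}
Let $\sigma:S'\to S$ be the weighted blow-up (see \cite{Reid}) with weights $(1,b,c)=(1,2n,3n)$ in the first case and $(1,1,2)$ in the second. The lowest weight part of $h$ has weight $d=6n$, respectively $d=4$. It defines the exceptional curve $E\subset\PP(1,b,c)$. This curve is reduced, has no component in $t=0$, and satisfies $E^2=-d/(bc)$.

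In the first case $E$ is quasi-smooth. Its only point with $t=0$ has a stabilizer of order $n$, which acts with weights $(1,-1)$ on the coordinate $t$ and on the local equation of $E$. So $S'$ is smooth if $n=1$, and has one point of type $A_1$ if $n=2$. In the second case $S'$ is covered by the two charts
\[
t\,v'^5=e(u'^2-e'),\qquad v=e(u'^2-e't'^4),
\]
and both are smooth along $E$.

In either case, consider the chart $v=t^bv'$, $u=t^cu'$. There the generator $dt\wedge dv\wedge du/dh$ of $\omega_S$ becomes $t^{b+c-d}=t^{-n}$ times a generator of $\omega_{S'}$. Hence $K_{S'}=\sigma^*K_S-nE$, and this divisor is $\sigma$-ample. So $\tilde S$ is the minimal resolution of $S'$, the divisor $Y_P$ is the pull-back of $nE$, and $Y_P^2=-n^2d/(bc)$.

Finally, along each component of $E$ the function $t$ has order $1$, while $v$ and $u$ have order at least $n$. So a function has order at least $n$ along $E$ if and only if it lies in $I_P$.
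\end{proof}

\subsection{Weighted complete intersections}

Let $X_0\subset\PP(1,1,w_1,\dots,w_r)$ be a surface which is a complete intersection of degrees $d_1,\dots,d_{r-1}$, and let $t_0,t_1$ be the first two coordinates. We make two assumptions.
\begin{enumerate}
\item[(A)] Outside the vertex, the equations $t_0=t_1=0$ cut out on the affine cone over $X_0$ a single reduced $\CC^*$-orbit, with trivial stabilizer. We denote the corresponding point of $X_0$ by $o$.
\item[(B)] Every singular point of $X_0$ is of one of the types of Definition \ref{types}.
\end{enumerate}
By (A), the group $\CC^*$ acts freely on the whole punctured cone, so $\OO_{X_0}(1)$ is an ample line bundle. Put $k=\sum d_i-\sum w_j-2$. Then $\omega_{X_0}=\OO_{X_0}(k)$. Also, for every $m$ one has $H^1(\OO_{X_0}(m))=0$, and $H^0(\OO_{X_0}(m))$ is the degree $m$ part of the coordinate ring (see \cite{Mori}, \cite{Dolgachev}). We consider the evaluation map
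\[
\mathrm{ev}:H^0(X_0,\OO_{X_0}(k))\longrightarrow\bigoplus_{P\in\mathrm{Sing}\,X_0}\OO_{X_0,P}/I_P .
\]

\begin{Proposition}\label{global}
Let $\pi:X\to X_0$ be the minimal resolution and let $F$ be the class of $\pi^*\OO_{X_0}(1)$.
\begin{enumerate}
\item The sections $t_0,t_1$ span a pencil whose only base point is $o$, and $F^2=1$. Its general member is smooth and connected, of genus $(k+3)/2$.
\item $K_X\equiv kF-\sum Y_P$ and $K_X^2=k^2+\sum Y_P^2$.
\item $H^0(X,K_X)=\ker(\mathrm{ev})$ and $q(X)=\dim\mathrm{coker}(\mathrm{ev})$.
\item Suppose that $\ker(\mathrm{ev})=s\cdot\CC[t_0,t_1]_a$ for a non-zero form $s$ and some $a\ge1$. Then $X$ is of general type, $p_g(X)=a+1$, and $|K_X|=|aF|+Z$ is composed with the above pencil. If no component of the curve $s=0$ has a $(-1)$-curve as its strict transform, then $X$ is minimal.
\end{enumerate}
\end{Proposition}

\begin{proof}
By (A), the sections $t_0,t_1$ generate the maximal ideal of $o$ and have no other common zero. So they are local coordinates at $o$, and $F^2=1$. Since $FY_P=0$, we get (2) and $K_XF=k$. The general member of the pencil avoids the singular points and is smooth by Bertini's theorem. It is connected because it is ample on $X_0$. Adjunction gives its genus, which proves (1).

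By Proposition \ref{local} there is an exact sequence
\[
0\to\pi_*\omega_X\to\omega_{X_0}\to\bigoplus\OO_{X_0,P}/I_P\to0 .
\]
Since $H^1(\omega_{X_0})=0$ and $R^1\pi_*\omega_X=0$, we obtain (3).

In (4), the moving part of $|K_X|$ is $|aF|$, which is big, and the fixed part is $Z=\pi^*\mathrm{div}(s)-\sum Y_P$. Any $(-1)$-curve of $X$ is contained in $Z$. It is not contracted by $\pi$, because the resolution is minimal. So it is the strict transform of a component of $s=0$.
\end{proof}

\section{Constructions of the surfaces in Theorem \ref{thm4}}

In this section we work in $\PP(1,1,4,5,6)$ with coordinates $t_0,t_1,x,y,z$. Both surfaces come from complete intersections of degrees $10$ and $12$. Hence $k=5$, and the sections of $\omega_{X_0}$ form the $9$-dimensional space of polynomials
\begin{equation}\label{forms}
A(t_0,t_1)+B(t_0,t_1)\,x+c\,y,\qquad \deg A=5,\quad \deg B=1,\quad c\in\CC .
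\end{equation}

\subsection{The main construction}\label{main}

\subsubsection{Construction and singular points}

Let $\mu\in\CC$ be general, and let $X_0$ be defined by
\begin{equation}\label{eqmain}
\begin{aligned}
y^2&=xz-5t_1^6x-5t_1^4z+t_1^{10},\\
z^2&=x^3+\mu t_0^{12}.
\end{aligned}
\end{equation}
For $t_0=t_1=0$ these equations become $y^2=xz$, $z^2=x^3$. Their solutions are the points $(\lambda^4,\lambda^5,\lambda^6)$, and their Jacobian matrix has rank $2$ at $(1,1,1)$. So $X_0$ is a surface and (A) holds.

In the chart $t_0=1$, the first equation reads
\[
y^2=(x-5t_1^4)(z-5t_1^6)-24t_1^{10}.
\]
It defines a threefold with finitely many singular points. In this chart $X_0$ is the fibre over $\mu$ of a regular function on the threefold, so it is smooth for general $\mu$.

We now pass to the chart $t_1=1$ and write $t=t_0$. The curve $C_0=\{t_0=0\}\subset X_0$ is given by
\[
y^2=Q(x,z):=xz-5x-5z+1,\qquad z^2=x^3 .
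\]
It is a double cover of the cuspidal cubic $(x,z)=(\tau^2,\tau^3)$, and
\begin{equation}\label{factor}
Q(\tau^2,\tau^3)=(\tau+1)^3(\tau^2-3\tau+1).
\end{equation}
Hence $C_0$ is irreducible, its normalization is an elliptic curve, and its singular points $(x,y,z)$ are the three cusps
\[
P_1=(0,1,0),\qquad P_2=(0,-1,0),\qquad P_3=(1,0,-1).
\]
Since $C_0$ is a Cartier divisor, $X_0$ is smooth at all other points of $C_0$.

Near $P_1$ and $P_2$ we solve the first equation for $y$. Then $X_0$ is given by $z^2=x^3+\mu t^{12}$ in the coordinates $t,x,z$. Near $P_3$ we solve the second equation by $z=-(x^3+\mu t^{12})^{1/2}$, and we put $v=x-1$. By \eqref{factor},
\begin{equation}\label{cusp}
Q(x,-x^{3/2})=-\tfrac58v^3+O(v^4).
\end{equation}
So, when $t,v,y$ have weights $1,4,6$, the first equation becomes
\[
y^2=-\tfrac58v^3+2\mu t^{12}+\cdots .
\]
Thus $P_1,P_2,P_3$ are all of type $(2,3,12)$, and (B) holds. We have
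\begin{equation}\label{ideals}
I_{P_1}=(t^2,x,z)\ni y-1,\qquad I_{P_2}=(t^2,x,z)\ni y+1,\qquad I_{P_3}=(t^2,x-1,y).
\end{equation}

\subsubsection{The canonical system and the invariants}

By \eqref{ideals}, a form \eqref{forms} lies in $\ker(\mathrm{ev})$ if and only if $t^2$ divides each of
\[
A(t,1)+c,\qquad A(t,1)-c,\qquad A(t,1)+B(t,1).
\]
The first two conditions say that $c=0$ and that $t_0^2$ divides $A$. Since $B$ is linear, the third then says that $B=0$. Therefore
\[
\ker(\mathrm{ev})=t_0^2\cdot\CC[t_0,t_1]_3 .
\]
So $\mathrm{ev}$ has rank $5$, while its target has dimension $6$. The curve $C_0$ is irreducible and not rational. By Propositions \ref{local} and \ref{global}, the surface $X$ is minimal of general type, $|K_X|=|3F|+Z$, and
\[
K_X^2=25-3\cdot2=19,\qquad p_g(X)=4,\qquad q(X)=1,\qquad g=4,\qquad F^2=1 .
\]
This gives the first row of Theorem \ref{thm4}.

\subsection{A variation}

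One of the six conditions above is redundant, and this is the source of the irregularity. To get a regular surface, we change the equations so that $P_2$ becomes of type $(2,3,6)$ while $P_1$ and $P_3$ keep their type. For general $\mu$, let $X_0$ be defined by
\begin{equation}\label{eqvar}
\begin{aligned}
y^2&=xz-5t_1^6x-5t_1^4z+t_1^{10}+t_0^6\,(x-13t_1^4),\\
z^2&=x^3+2t_0^6\,(2t_1y+5t_1^2x-2t_1^6)+\mu t_0^{12}.
\end{aligned}
\end{equation}
The curve $C_0$ is unchanged, so (A) still holds. In the chart $t_0=1$, the first equation reads
\[
y^2=(x-5t_1^4)(z-5t_1^6+1)-24t_1^{10}-8t_1^4 .
\]
This threefold again has finitely many singular points. So, as in Section \ref{main}, the surface $X_0$ is smooth outside $P_1,P_2,P_3$. In the chart $t_1=1$ we put $\ell=2y+5x-2$, and \eqref{eqvar} becomes
\[
y^2=Q(x,z)+t^6(x-13),\qquad z^2=x^3+2t^6\ell+\mu t^{12}.
\]

At $P_1$ we give $t,x,z$ the weights $1,4,6$. The first equation gives
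\[
y=1-\tfrac12(5x+5z+13t^6)+\cdots,\qquad\text{hence}\qquad \ell=-5z-13t^6+\cdots .
\]
So the local equation of $X_0$ is
\[
z^2+10t^6z-x^3+(26-\mu)t^{12}+\cdots=0 .
\]
Here $\beta^2-4\alpha\delta=4(\mu-1)\ne0$, and $P_1$ is of type $(2,3,12)$.

At $P_2$ we have $\ell(P_2)=-4$. We eliminate $y$ and give $t,x,z$ the weights $1,2,3$. The local equation is
\[
z^2-x^3+8t^6+\cdots=0,
\]
and $P_2$ is of type $(2,3,6)$.

At $P_3$ we give $t$, $v=x-1$, $y$ the weights $1,4,6$. We have $\ell=3+5v+2y$. Modulo terms of weight greater than $12$, the second equation gives
\[
z=-x^{3/2}-t^6\ell\,x^{-3/2}+\tfrac12(9-\mu)t^{12}.
\]
We substitute this in the first equation, using $Q=(x-5)z-5x+1$. The coefficient of $t^6$ on the right hand side is
\[
(4-v)(3+5v+2y)(1+v)^{-3/2}+(v-12)=8y+\cdots .
\]
Together with \eqref{cusp}, this gives the local equation
\[
y^2-8t^6y+\tfrac58v^3+(18-2\mu)t^{12}+\cdots=0 .
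\]
Here $\beta^2-4\alpha\delta=8(\mu-1)\neq0$, and $P_3$ is of type $(2,3,12)$.

Thus $I_{P_1}$ and $I_{P_3}$ are as in \eqref{ideals}, and $I_{P_2}$ is the maximal ideal. A form \eqref{forms} lies in $\ker(\mathrm{ev})$ if and only if
\[
t^2\mid A(t,1)+c,\qquad A(0,1)=c,\qquad t^2\mid A(t,1)+B(t,1).
\]
The first two conditions force $c=0$, and we find $\ker(\mathrm{ev})=t_0^2\cdot\CC[t_0,t_1]_3$ as before. This time the target of $\mathrm{ev}$ has dimension $5$, so $\mathrm{ev}$ is surjective. By Propositions \ref{local} and \ref{global}, the surface $X$ is minimal of general type, $|K_X|=|3F|+Z$, and
\[
K_X^2=25-2-1-2=20,\qquad p_g(X)=4,\qquad q(X)=0,\qquad g=4,\qquad F^2=1 .
\]
This gives the second row of Theorem \ref{thm4}.

\section{Constructions of the surfaces in Theorem \ref{thm3}}

\subsection{A $\ZZ_3$-cover}

In $\PP(1,1,3,4)$, with coordinates $t_0,t_1,x,y$, let $X_0$ be the surface
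\[
y^3=(x^2-t_1^6)^2+t_0^6t_1^6+\mu t_0^{12},
\]
where $\mu$ is general. For $t_0=t_1=0$ we get $y^3=x^4$, so (A) holds. In the chart $t_0=1$ the surface is a general fibre of a polynomial on $\CC^3$, hence it is smooth.

In the chart $t_1=1$, the curve $t_0=0$ is $y^3=(x^2-1)^2$. It is irreducible, with elliptic normalization and two cusps $(x,y)=(\pm1,0)$. At these points we put $u=x\mp1$ and give $t_0,y,u$ the weights $1,2,3$. The equation becomes $y^3=4u^2+t_0^6+\cdots$. So $X_0$ has exactly two singular points, both of type $(2,3,6)$.

Here $k=3$, and the sections of $\omega_{X_0}$ are the forms $A(t_0,t_1)+cx$ with $\deg A=3$. The singular points impose the two independent conditions $A(0,1)\pm c=0$. Therefore $\ker(\mathrm{ev})=t_0\cdot\CC[t_0,t_1]_2$. By Propositions \ref{local} and \ref{global}, the surface $X$ is minimal of general type, $|K_X|=|2F|+Z$, and
\[
K_X^2=9-2=7,\qquad p_g(X)=3,\qquad q(X)=0,\qquad g=3,\qquad F^2=1 .
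\]
This gives the first row of Theorem \ref{thm3}.

\subsection{A $\ZZ_5$-cover}

\subsubsection{Construction and singular points}

Let $l_0,l_1$ be general linear forms in $t_0,t_1$, and put $M=t_0^4l_0$, $N=t_1^4l_1$. The forms $t_0,t_1,l_0,l_1$ are pairwise non-proportional. The form $M-N$ has five simple zeros, because this is true for its specialization $t_0^5-t_1^5$. In $\PP(1,1,5,3)$, with coordinates $t_0,t_1,x,y$, let $X_0$ be the surface
\[
y^5=xH,\qquad H=(x+M+N)^2-4MN=x^2+2(M+N)x+(M-N)^2 .
\]
For $t_0=t_1=0$ we get $y^5=x^3$, so (A) holds. The singular points of $X_0$ lie on $y=0$, over the singular points of the curve $xH=0$ in $\PP(1,1,5)$. These are:
\begin{enumerate}
\item the five points $x=M-N=0$, where $H=0$ is smooth and simply tangent to $x=0$;
\item the two points $t_0=x+N=0$ and $t_1=x+M=0$, which are tacnodes of $H=0$.
\end{enumerate}
At each of the seven points, the curve has two branches $x=\phi_1(t)$ and $x=\phi_2(t)$, where $t$ is a local coordinate on $\PP^1$ and $\phi_1-\phi_2$ vanishes to order $2$. Taking $u=x-\frac12(\phi_1+\phi_2)$ and $v=y$, we see that $X_0$ has a singularity of type $(2,4,5)$.

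\subsubsection{The canonical system and the invariants}

Here $k=5$, and the sections of $\omega_{X_0}$ are the forms
\[
A(t_0,t_1)+cx+B(t_0,t_1)\,y,\qquad \deg A=5,\quad\deg B=2 .
\]
Such a form vanishes at the first five points if and only if $A=\lambda(M-N)$ for some $\lambda\in\CC$. The other two points then give $\lambda+c=0$ and $\lambda-c=0$. Therefore $\ker(\mathrm{ev})=y\cdot\CC[t_0,t_1]_2$. So $\mathrm{ev}$ has rank $7$ and is surjective.

It remains to check minimality. Since $MN$ is not a square, the curve $y=0$ has two components. Let $\Gamma_1,\Gamma_2\subset X$ be the strict transforms of $x=y=0$ and $H=y=0$. Then $F\Gamma_1=1$ and $F\Gamma_2=2$. At each singular point $P$ we have $t\in I_P$, so $\mathrm{div}(\pi^*t)\ge Y_P$. Also $t$ is a local parameter on both branches of $y=0$. Hence each branch contributes at most $1$ to the intersection with $Y_P$. The first component has $5$ branches at the singular points and the second has $9$. So
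\[
K_X\Gamma_1\ge5-5=0,\qquad K_X\Gamma_2\ge10-9=1,
\]
and neither is a $(-1)$-curve. By Propositions \ref{local} and \ref{global}, the surface $X$ is minimal of general type, $|K_X|=|2F|+Z$, and
\[
K_X^2=25-7\cdot2=11,\qquad p_g(X)=3,\qquad q(X)=0,\qquad g=4,\qquad F^2=1 .
\]
This gives the second row of Theorem \ref{thm3}.

\begin{Remark}
In both examples of this section, the base point $o$ is an isolated fixed point of the covering group, lying over the vertex of $\PP(1,1,3)$ or $\PP(1,1,5)$. In the last example $y(o)\neq0$. So $o$ does not lie on the fixed part $Z$, and it is an isolated base point of $|K_X|$.
\end{Remark}

\section{Proof of Theorem \ref{bounds}}

Let $\sigma:\hat X\to X$ be a minimal sequence of blow-ups which resolves the base points of the pencil. Let $f$ be the resulting fibration, with general fibre $\hat F$. The last exceptional curve $E$ is not contained in a fibre, so the base of $f$ is $\PP^1$. Hence $K_X\equiv aF+Z$, where $a=p_g(X)-1$, the divisor $F$ is nef, and $F^2\ge1$.

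\subsection{The numerical bounds}

Since $K_X$ is nef, the Bogomolov--Miyaoka--Yau inequality gives
\[
a^2F^2+aFZ=aK_XF\le K_X^2\le9\chi(\OO_X)\le9a+18 .
\]
If $a\ge10$, this forces $a=10$, $F^2=1$ and $FZ=0$. Then $K_XF+F^2=11$ is odd, which is impossible. So $p_g(X)\le10$.

Write $K_{\hat X}\equiv a\hat F+\hat Z$, where $\hat Z$ is the fixed part. It contains all the $\sigma$-exceptional curves. Let $m=E\hat F\ge1$, and let $r$ be the multiplicity of $E$ in $\hat Z$. From $K_{\hat X}E=-1$ we get
\[
r=am+1+(\hat Z-rE)E\ \ge\ p_g(X).
\]
Therefore $2g-2=\hat Z\hat F\ge rm\ge p_g(X)$. So $g\ge3$, and $g\ge4$ if $p_g(X)\ge5$.

\subsection{The case $p_g=4$, $g=3$}

It remains to exclude this case (compare \cite[Proposition 1.7]{CFM} and \cite[Section 3]{MP}). Here the last inequalities are equalities. So $m=1$, $r=4$, and $\hat Z-4E$ is contained in fibres and is disjoint from $E$. The exceptional locus over any base point is connected and contains a curve which dominates $\PP^1$. Hence $E$ is the only exceptional curve. It follows that there is one base point $p$, and that $F^2=1$, $K_XF=3$, $FZ=0$. Then $Z^2=K_XZ\ge0$, and the Hodge index theorem gives $Z=0$. Thus $K_X\equiv3F$, and $p_g(X)=4$ implies
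\begin{equation}\label{h0}
h^0(X,nF)=n+1\qquad\text{for }0\le n\le3 .
\end{equation}

Let $C=\{s=0\}$ be any member of $|F|$. It is smooth at $p$ and isomorphic to a fibre of $f$, and $\OO_C(F)=\OO_C(p)$. The class $F$ descends to an ample Cartier class of self-intersection $1$ on the canonical model of $X$. So the image of $C$ there is an integral curve of arithmetic genus $3$. Since the canonical model has rational singularities, we can compute $h^0(C,np)$ on this image. We get
\[
h^0(C,p)=1,\qquad h^0(C,2p)\in\{1,2\},\qquad h^0(C,3p)=2,
\]
where the last equality follows from $\omega_C=\OO_C(4p)$ and Riemann--Roch.

We claim that $h^0(C,2p)$ does not depend on $C$. This is a form of the invariance of the parity of a theta characteristic \cite{Mumford}. By \eqref{h0},
\[
h^0(C,2p)=1+\dim\ker\bigl(s:H^1(X,F)\to H^1(X,2F)\bigr).
\]
Under Serre duality, this map corresponds to the skew-symmetric form $(\xi,\eta)\mapsto s\,\xi\cup\eta$ on $H^1(X,F)$. So its rank is even. Hence the parity of $h^0(C,2p)$ does not depend on $C$, and the claim follows.

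Therefore there is $n\in\{2,3\}$ such that $h^0(C,(n-1)p)=1$ and $h^0(C,np)=2$ for every $C$. Then $f_*\OO_{\hat X}((n-1)E)=\OO_{\PP^1}$, the sheaf $R^1f_*\OO_{\hat X}((n-1)E)$ is locally free, and we have an exact sequence
\[
0\to\OO_{\PP^1}\to f_*\OO_{\hat X}(nE)\to\OO_{\PP^1}(-n)\to R^1f_*\OO_{\hat X}((n-1)E).
\]
Since $f_*\OO_{\hat X}(nE)$ has rank $2$, the last map is zero at the generic point, and hence it is zero. As $\sigma^*F\equiv\hat F+E$, we obtain
\[
h^0(X,nF)=h^0\bigl(\PP^1,f_*\OO_{\hat X}(nE)\otimes\OO_{\PP^1}(n)\bigr)=n+2 .
\]
This contradicts \eqref{h0}, and Theorem \ref{bounds} is proved.

\end{document}
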